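\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\oX}{\overline X}
\newcommand{\oZ}{\overline Z}
\newcommand{\oI}{\overline I}
\newcommand{\oR}{\overline R}
\newcommand{\oY}{\overline Y}
\newcommand{\eps}{\varepsilon}
\title{The Discretized Ergodic Functional Central Limit Theorem\\ without Mean Reversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya's Functional Central Limit Theorem (CLT) applies to every ergodic Markov process and every observable in the range of its $L^2$ generator. Pag\`es and Rey discretized its one-dimensional marginal with schemes of weak order $q$, at rate $n^{q/(2q+1)}$, using a mean reverting Lyapunov function and a regular solution of the Poisson equation. In this paper, we remove both requirements for uniformly hypoelliptic diffusions, and we obtain the functional statement. For bounded coefficients, ergodicity alone is enough for any scheme of weak order $q$: the weighted averages converge almost surely and satisfy Bhattacharya's theorem as soon as $\sum_n\gamma_n^{2q+1}<\infty$, and constant steps reach the rate $n^{q/(2q+1)}$. For coefficients with linear growth and an invariant distribution with all moments, the same holds unless the scheme escapes to infinity. The proofs rest on a comparison inequality whose constants do not depend on the time horizon. It also shows, without any ergodicity, that the scheme stays close to a path of the diffusion on the whole half-line, even when its innovations are discrete. The step exponent $1/(2q+1)$ is sharp: below it, a scheme of order $q$, and for $q=1$ the Euler scheme itself, may be transient although the diffusion is positive recurrent.
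\end{abstract}

\section{Introduction}

This paper deals with the computation of the invariant distribution $\nu$ of a diffusion $(X_t)_{t\geqslant0}$ from one path of a numerical scheme. The benchmark is the following theorem of Bhattacharya \cite{Bha}. Let $X$ be a stationary ergodic Markov process with generator $\hat A$ on $L^2(\nu)$, and let $f=\hat Au$ with $u$ in the domain of $\hat A$. Then, as $T\to\infty$,
\begin{equation}\label{eq:bha}
\Big(T^{-1/2}\int_0^{tT}f(X_s)\,ds\Big)_{t\in[0,1]}\Longrightarrow\big(\sqrt{\mathfrak v(f)}\,B_t\big)_{t\in[0,1]},\qquad \mathfrak v(f)=-2\nu(uf),
\end{equation}
where $B$ is a Brownian motion. If the law of $X_t$ converges to $\nu$ in total variation from every starting point, (\ref{eq:bha}) holds from every starting point. No rate of mixing is required, and $u$ only has to be square integrable.

The discrete counterparts of (\ref{eq:bha}) ask for much more. Lamberton and Pag\`es \cite{LP02,LP03} studied the Euler scheme with decreasing steps $(\gamma_n)$ under a mean reverting assumption, and obtained a CLT with rate $n^{1/3}$. Pag\`es and Rey \cite{PR} showed that a scheme of weak order $q$, combined with a quadrature rule of order $q$, gives the rate $n^{q/(2q+1)}$. Their theorem concerns the time $t=1$ in (\ref{eq:bha}). They check its hypotheses for the Euler scheme and for Talay's scheme \cite{Tal}, by means of an essentially quadratic Lyapunov function and of bounds on the derivatives of $u$ up to order $2q+2$. Other results also rely on quantitative stability of the diffusion: compactness of the state space in \cite{MST}, a Lyapunov function in \cite{TTV}, and dissipativity in the recent functional CLT of Pei and Xu \cite{PX}, which treats the Euler scheme with additive noise and $\sum\gamma_n^{2-\eps}<\infty$.

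This leaves open whether Bhattacharya's theorem can be discretized under its own ergodic hypotheses. Without a Lyapunov function, it is not even clear that the scheme is recurrent. We give a positive answer for uniformly hypoelliptic diffusions and smooth observables (Theorem \ref{th:clt}), with the exponent of \cite{PR}. The scheme is only asked to satisfy the usual moment conditions of weak order $q$.

Our method is suggested by an elementary example. The scheme $x\mapsto x+\sqrt\gamma\,\mathcal N(0,1)+\gamma^{q+1}$ has weak order $q$ for Brownian motion. By Kakutani's theorem \cite{Kak}, the law of its whole path is equivalent to that of the sampled Brownian motion if and only if $\sum\gamma_n^{2q+1}<\infty$. We prove that the same series governs every scheme of weak order $q$ of every uniformly hypoelliptic diffusion. Equivalence itself is false in general, since the scheme may live on a countable set. We therefore compare slightly blurred observations of the two processes. For bounded coefficients, and a fixed mesh and accuracy of the observations, their total variation distance over the entire half-line is $O((\sum\gamma_n^{2q+1})^{1/2})$ (Proposition \ref{prop:obs}). It follows that the scheme can be coupled with the diffusion so that the two paths remain close forever (Theorem \ref{th:shadow}). With a constant step $\gamma$, they remain close up to time $\gamma^{-r}$ for any $r<2q$, whereas Gronwall's lemma only reaches times of order $\log(1/\gamma)$.

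Several earlier works are close in spirit. Konakov, Mammen and Woerner \cite{KMW} compare a subsampled Markov chain with a sampled diffusion in total variation, through expansions of transition densities. Mou, Flammarion, Wainwright and Bartlett \cite{MFWB} and Altschuler and Chewi \cite{AC} bound the relative entropy between the laws at one time, with polynomial dependence on that time and without contraction. The first paper treats the Euler scheme with additive Gaussian noise, and the second requires a strong local error bound and an entropy bound for one step. Rey \cite{Rey} proves total variation convergence on a fixed horizon under H\"ormander's condition. Charbonneau, Svyrydov and Tupper \cite{CST} turn weak convergence into a coupling, also on a fixed horizon. We use two classical devices: the telescoping of the weak error \cite{TT} and Gordin's approximation by coboundaries \cite{Gor}. The new ingredient is Theorem \ref{th:abstract}. It shows that local errors add up in squares even when they are small only after smoothing by the next exact transition.

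Section \ref{sec:abs} proves this abstract inequality. Section \ref{sec:sch} applies it to schemes of weak order $q$. The ergodic functional CLT is established in Section \ref{sec:clt}. Section \ref{sec:sharp} shows that the step exponent $1/(2q+1)$ cannot be lowered.

\section{Comparison of Markov chains - A general approach}\label{sec:abs}

\subsection{Presentation of the abstract framework}

\paragraph{Notations.} Let $E_0,\dots,E_{J+1}$ be measurable spaces and let $R_j,\oR_j$ be Markov kernels from $E_{j-1}$ to $E_j$. We denote by $(Y_j)$ and $(\oY_j)$ the corresponding chains, started from the same point $y_0$. The kernel $R_j^{\otimes2}$ maps $y$ to $R_j(y,\cdot)\otimes R_j(y,\cdot)$. We write $d_{TV}(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$.

\paragraph{Delayed approximation assumption.} The kernels $R_j$ and $\oR_j$ may be mutually singular, so we compare them after one more exact transition. Given measurable functions $\epsilon_j,r_j:E_{j-1}\to\R_+$, we assume that, for $1\leqslant j\leqslant J$ and every bounded measurable $g$ on $E_{j+1}^2$,
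\begin{equation}\label{hyp:D}
\mathcal D(\epsilon,r)\quad\equiv\qquad\big|(\oR_j-R_j)R_{j+1}^{\otimes2}g\big|\leqslant\epsilon_j\big(R_jR_{j+1}^{\otimes2}|g|^{3/2}\big)^{2/3}+r_j\|g\|_\infty .
\end{equation}

\subsection{The comparison inequality}

\begin{theorem}\label{th:abstract}
Assume $\mathcal D(\epsilon,r)$ and let $S,S'$ be constants such that, almost surely,
\[
\sum_{j=1}^J\epsilon_j^2(\oY_{j-1})\leqslant S,\qquad\sum_{j=1}^J(\epsilon_j^3+r_j)(\oY_{j-1})\leqslant S'.
\]
There is a universal constant $C$ with the following properties.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item For every measurable $F:E_J\to[0,1]$, $\ \E F(\oY_J)\leqslant e^{CS}\big((\E F^2(Y_J))^{1/2}+CS'\big)$.
\item The total variation distance between the laws of $\oY_J$ and $Y_J$ is at most $C\sqrt{S+S'}$.
\end{enumerate}
In both statements, only functions and events of the following kind are considered: $F$ is \emph{preserved by the last transition}, that is, there is a measurable $\tilde F:E_{J+1}\to[0,1]$ with $\tilde F=F(y)$, $R_{J+1}(y,\cdot)$-almost surely, for every $y\in E_J$.
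\end{theorem}

In our application, the state contains the list of past observations and $F$ is a function of this list, so $F$ is preserved by the last transition.

\begin{proof}
\textbf{Step 1.} Set $U_{J+1}=\tilde F$ and define on $E_j$, for $j=J,\dots,0$,
\[
U_j=(R_{j+1}U_{j+1}^2)^{1/2},\quad V_j=R_{j+1}U_{j+1},\quad D_j=U_j-V_j,\quad\Upsilon_j=V_j-\big(R_{j+1}\sqrt{U_{j+1}}\big)^2.
\]
These functions take values in $[0,1]$, $V_J=F$, and $\Upsilon_j(y)$ is the variance of $\sqrt{U_{j+1}}$ under $R_{j+1}(y,\cdot)$. If $U_j(y)>0$, then
\begin{equation}\label{eq:diss}
\Upsilon_j(y)\leqslant\int\Big(\sqrt{U_{j+1}}-\sqrt{U_j(y)}\Big)^2dR_{j+1}(y,\cdot)\leqslant\int\frac{(U_{j+1}-U_j(y))^2}{U_j(y)}\,dR_{j+1}(y,\cdot)=2D_j(y).
\end{equation}
If $U_j(y)=0$, the first two terms vanish. We are going to show that $G_j=V_j+\Upsilon_j/8$ satisfies
\begin{equation}\label{eq:bell}
\oR_jG_j\leqslant(1+C\epsilon_j^2)G_{j-1}+C(\epsilon_j^3+r_j),\qquad1\leqslant j\leqslant J.
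\end{equation}

\textbf{Step 2.} Fix $y\in E_{j-1}$ and evaluate all functions on $E_{j-1}$ at $y$. Put $c=R_j\sqrt{U_j}$, so that $c^2\leqslant V_{j-1}$, and $\Theta=R_jR_{j+1}(\sqrt{U_{j+1}}-c)^2$. Inserting $\sqrt{U_j}$ and using (\ref{eq:diss}), we get
\[
\Theta\leqslant4R_jD_j+2\Upsilon_{j-1}.
\]
We have $|U_{j+1}-c^2|\leqslant2c|\sqrt{U_{j+1}}-c|+|\sqrt{U_{j+1}}-c|^2$ and $|\sqrt{U_{j+1}}-c|\leqslant1$. Hence the norm of $U_{j+1}-c^2$ in $L^{3/2}(R_jR_{j+1}(y,\cdot))$ is at most $2c\Theta^{1/2}+\Theta^{2/3}$. We apply (\ref{hyp:D}) to this function of one variable, and then Young's inequality:
\[
(\oR_j-R_j)V_j\leqslant\epsilon_j(2c\Theta^{1/2}+\Theta^{2/3})+r_j\leqslant\tfrac1{16}\Theta+C\epsilon_j^2V_{j-1}+C\epsilon_j^3+r_j.
\]
Since $R_jV_j=V_{j-1}-R_jD_j$, this gives
\begin{equation}\label{eq:V}
\oR_jV_j\leqslant(1+C\epsilon_j^2)V_{j-1}+\tfrac18\Upsilon_{j-1}-\tfrac34R_jD_j+C\epsilon_j^3+r_j.
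\end{equation}
Next, $\Upsilon_j=R_{j+1}^{\otimes2}g$ for $g(z,z')=\frac12(\sqrt{U_{j+1}(z)}-\sqrt{U_{j+1}(z')})^2$, and $g^{3/2}\leqslant g\leqslant1$. By (\ref{hyp:D}) and (\ref{eq:diss}),
\begin{equation}\label{eq:Ups}
\oR_j\Upsilon_j\leqslant R_j\Upsilon_j+\epsilon_j(R_j\Upsilon_j)^{2/3}+r_j\leqslant2R_j\Upsilon_j+\epsilon_j^3+r_j\leqslant4R_jD_j+\epsilon_j^3+r_j.
\end{equation}
Adding one eighth of (\ref{eq:Ups}) to (\ref{eq:V}) proves (\ref{eq:bell}).

\textbf{Step 3.} The process $\Pi_j=\prod_{i\leqslant j}(1+C\epsilon_i^2(\oY_{i-1}))$ is predictable, with values in $[1,e^{CS}]$. By (\ref{eq:bell}),
\[
G_j(\oY_j)/\Pi_j-C\sum_{i\leqslant j}(\epsilon_i^3+r_i)(\oY_{i-1})
\]
is a supermartingale. Moreover $G_J\geqslant F$, $G_0\leqslant V_0+D_0/4\leqslant U_0$ and $U_0(y_0)^2=\E F^2(Y_J)$. This proves \textbf{A}.

For \textbf{B} we may assume $S+S'\leqslant1$. Apply \textbf{A} to $F=(1+\lambda\mathbf 1_B)/2$ with $\lambda\in(0,1]$. Since $\sqrt{1+z}\leqslant1+z/2$,
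\[
1+\lambda\PP(\oY_J\in B)\leqslant1+\lambda\PP(Y_J\in B)+\lambda^2/2+C(S+S').
\]
It remains to optimize over $\lambda$.
\end{proof}

\section{Long time approximation - Schemes of weak order $q$}\label{sec:sch}

\subsection{Assumptions on the diffusion and on the scheme}

\paragraph{Notations.} We consider the solution of
\[
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x\in\R^d,
\]
where $W$ is an $N$-dimensional Brownian motion, and $b,\sigma$ are smooth with bounded derivatives of every order $\geqslant1$. Its semigroup is $(P_t)$ and its generator, as a differential operator, is $A$. A \emph{weight} is a $1$-Lipschitz function $w:\R^d\to[1,\infty)$ with $|b|+|\sigma|\leqslant Cw$. The \emph{standard weights} are $w=1$, for bounded coefficients, and $w(x)=1+|x|$. We set
\[
\|f\|_{k,m}=\max_{|\alpha|\leqslant k}\sup_x|\partial^\alpha f(x)|/w(x)^m .
\]
The space $\mathcal C_w$ consists of the smooth $f$ such that, for each $k$, $\|f\|_{k,m}<\infty$ for some $m$. The constants $C,M$ may change from line to line. In this section they never depend on the steps or on the starting point.

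\paragraph{Regularization assumption.} For bounded measurable $g$ and $t\in(0,1]$, the function $P_tg$ is smooth, and for every multi-index $\alpha$ there are $C,M$ such that
\begin{equation}\label{hyp:Reg}
\mathcal R(w)\quad\equiv\qquad|\partial^\alpha P_tg(x)|\leqslant C\,(w(x)/t)^M\big(P_t|g|^{3/2}(x)\big)^{2/3}.
\end{equation}
This short time property holds for the standard weights under the uniform H\"ormander condition, which we recall. Let $A_0$ be the Stratonovich drift and $A_1,\dots,A_N$ the columns of $\sigma$. Put $\mathcal V_0=\{A_1,\dots,A_N\}$ and $\mathcal V_{l+1}=\mathcal V_l\cup\{[A_i,V]:0\leqslant i\leqslant N,\ V\in\mathcal V_l\}$. The condition is that $\inf_x\inf_{|z|=1}\sum_{V\in\mathcal V_l}\langle V(x),z\rangle^2>0$ for some $l$. In that case, every $L^p$ norm of the inverse Malliavin matrix of $X_t$ is at most $C(w(x)/t)^M$, by Kusuoka and Stroock (\cite{KS}, Corollary 3.25; see also \cite{BT}). Malliavin's integration by parts formula then gives $\partial^\alpha P_tg(x)=\E[g(X_t)H]$ with $\|H\|_{L^3}\leqslant C(w(x)/t)^M$, and (\ref{hyp:Reg}) follows from H\"older's inequality.

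\paragraph{Weak approximation assumption.} Let $q\geqslant1$ be an integer and let $(Q_\gamma)_{0<\gamma\leqslant1}$ be Markov kernels on $\R^d$. With $\Delta_\alpha(x,\gamma)=\int(y-x)^\alpha(Q_\gamma-P_\gamma)(x,dy)$, we assume Milstein's conditions (see \cite{MT}):
\begin{equation}\label{hyp:E}
\mathcal E_q(w)\quad\equiv\qquad\left\{\begin{array}{l}
|\Delta_\alpha(x,\gamma)|\leqslant Cw(x)^M\gamma^{q+1}\quad\text{for }1\leqslant|\alpha|\leqslant2q+1,\\[3pt]
\big|\int(y-x)Q_\gamma(x,dy)\big|\leqslant Cw(x)\gamma,\\[3pt]
\int|y-x|^pQ_\gamma(x,dy)\leqslant C_pw(x)^p\gamma^{p/2}\quad\text{for every }p\geqslant2.
\end{array}\right.
\end{equation}
The steps $\gamma_n\in(0,1]$ need not be monotone, but we always assume $\Gamma_n=\gamma_1+\dots+\gamma_n\to\infty$. The scheme $(\oX_{\Gamma_n})$ is the Markov chain started from $x$ with transitions $Q_{\gamma_1},Q_{\gamma_2},\dots$, and $\oX_t=\oX_{\Gamma_n}$ for $t\in[\Gamma_n,\Gamma_{n+1})$.

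We will use the following standard estimates, for $t\leqslant1$ and $p\geqslant2$:
\begin{gather}
\E\sup_{s\leqslant t}|X_s-x|^p+\E\sup_{s\leqslant t}|\oX_s-x|^p\leqslant C_pw(x)^pt^{p/2},\label{eq:mom}\\
\|P_tf\|_{k,m}\leqslant C\|f\|_{k,m},\quad\|Af\|_{k,m+2}\leqslant C\|f\|_{k+2,m},\quad|(Q_\gamma-P_\gamma)f|\leqslant Cw^M\gamma^{q+1}\|f\|_{2q+2,m}.\label{eq:std}
\end{gather}
To get (\ref{eq:mom}), split each process into its predictable and martingale parts and apply the Burkholder--Davis--Gundy inequality. Then use $w(y)\leqslant w(x)+|y-x|$ and Gronwall's lemma. In particular, the first line of (\ref{hyp:E}) extends to every $\alpha$. The first bound in (\ref{eq:std}) holds because the derivatives of the flow $x\mapsto X_t$ have moments bounded uniformly in $x$. The other two follow from Leibniz's and Taylor's formulas.

\subsection{Comparison of blurred observations}

We assume $\mathcal R(w)$ and $\mathcal E_q(w)$ in this subsection. Let $k_*=10q+1$, and fix $m\geqslant0$ and $C_0>0$, on which the constants may depend. Let $\zeta$ be a random vector of $\R^{d+1}$ with density $\rho(z)$ proportional to $\exp(-1/(1-|z|^2))\mathbf 1_{|z|<1}$. It is centered, and every ratio $\partial^\alpha\rho/\rho$ belongs to $L^3(\rho)$.

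\begin{lemma}\label{lem:block}
Let $\delta\in(0,1]$ and $\psi\in\mathcal C_w$ with $\|\psi\|_{k_*,m}\leqslant C_0$. Define the kernel
\[
K(y,\cdot)=\mathrm{Law}\big((y,\psi(y))+\delta\zeta\big)\otimes P_\delta(y,\cdot)\otimes P_\delta(y,\cdot).
\]
If $\tau=\gamma_1+\dots+\gamma_n\leqslant1$, then for every bounded measurable $g$,
\[
|Q_{\gamma_1}\cdots Q_{\gamma_n}Kg(x)-P_\tau Kg(x)|\leqslant\epsilon(x)\big(P_\tau K|g|^{3/2}(x)\big)^{2/3}+r(x)\|g\|_\infty,
\]
where $\epsilon^2\leqslant C(w/\delta)^M\sum_{k\leqslant n}\gamma_k^{2q+1}$ and $\epsilon^3+r\leqslant C(w/\delta)^M\sum_{k\leqslant n}\gamma_k^{3q+1}$.
\end{lemma}

\begin{proof}
We may assume $\|g\|_\infty\leqslant1$. We write $\Lambda$ for any quantity of the form $C(w(x)/\delta)^M$.

\textbf{Step 1.} Let $u_s=P_sKg$. We claim that
\begin{equation}\label{eq:score}
|\partial^\alpha u_s(x)|\leqslant\Lambda\big(P_sK|g|^{3/2}(x)\big)^{2/3},\qquad s\in[0,1],\ |\alpha|\leqslant k_*.
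\end{equation}
By (\ref{hyp:Reg}), Taylor's formula for $P_\delta h$ holds uniformly over $\|h\|_\infty\leqslant1$. So $x\mapsto P_\delta(x,\cdot)$ is smooth with values in the Banach space of finite signed measures. By duality, each of its derivatives has a density with respect to $P_\delta(x,\cdot)$ whose $L^3$ norm is at most $\Lambda$. The first factor of $K$ has the same property up to order $k_*$, as one sees by differentiating its density. By Leibniz's formula, the property passes to the tensor product. This proves (\ref{eq:score}) for $s=0$, and also shows that $Kg\in\mathcal C_w$.

For $s>0$, we have $\partial^\alpha u_s(x)=\sum_{|\beta|\leqslant|\alpha|}\E[H_\beta\,\partial^\beta Kg(X_s)]$, where the $H_\beta$ are polynomials in the derivatives of the flow. H\"older's inequality with exponents $3$ and $3/2$, together with (\ref{eq:mom}), gives (\ref{eq:score}).

\textbf{Step 2.} Let $s+\gamma\leqslant1$. We expand $u_s$ around $x$ with a remainder of order $6q+2$. By (\ref{hyp:E}), (\ref{eq:mom}) and (\ref{eq:score}),
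\[
|(Q_\gamma-P_\gamma)u_s(x)|\leqslant\Lambda\gamma^{q+1}\sum_{|\alpha|\leqslant6q+1}|\partial^\alpha u_s(x)|+\Lambda\gamma^{3q+1}.
\]
Since $\partial_su_s=Au_s$, an expansion in time around $s+\gamma$ gives, for $|\alpha|\leqslant6q+1$,
\[
\Big|\partial^\alpha u_s(x)-\sum_{i<2q}\frac{(-\gamma)^i}{i!}\partial^\alpha A^iu_{s+\gamma}(x)\Big|\leqslant\Lambda\gamma^{2q}.
\]
Only derivatives of order at most $k_*$ are involved. Applying (\ref{eq:score}) at time $s+\gamma$, we obtain
\begin{equation}\label{eq:micro}
|(Q_\gamma-P_\gamma)P_sKg(x)|\leqslant\Lambda\gamma^{q+1}\big(P_{s+\gamma}K|g|^{3/2}(x)\big)^{2/3}+\Lambda\gamma^{3q+1}.
\end{equation}

\textbf{Step 3.} Let $\mu_k=Q_{\gamma_1}\cdots Q_{\gamma_k}P_{\tau-\Gamma_k}K(x,\cdot)$. We integrate (\ref{eq:micro}) against the law of $\oX_{\Gamma_{k-1}}$. H\"older's inequality and (\ref{eq:mom}) yield
\begin{equation}\label{eq:hyb}
|\mu_k(g)-\mu_{k-1}(g)|\leqslant\Lambda\gamma_k^{q+1}\mu_{k-1}(|g|^{3/2})^{2/3}+\Lambda\gamma_k^{3q+1}.
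\end{equation}
With this value of $\Lambda$, set $e=\Lambda\sum\gamma_k^{q+1}$ and $e'=\Lambda\sum\gamma_k^{3q+1}$. Let $h=|g|^{3/2}$ and $h_*=\max_k\mu_k(h)$. We apply (\ref{eq:hyb}) to $h$, use $h^{3/2}\leqslant h$ and sum over $k$:
\[
h_*\leqslant\mu_0(h)+eh_*^{2/3}+e'\leqslant\mu_0(h)+\tfrac23h_*+\tfrac13e^3+e'.
\]
Hence $h_*\leqslant3\mu_0(h)+e^3+3e'$. Summing (\ref{eq:hyb}) for $g$ now gives
\[
|\mu_n(g)-\mu_0(g)|\leqslant eh_*^{2/3}+e'\leqslant3e\,\mu_0(h)^{2/3}+e^3+4e'.
\]
We take $\epsilon=3e$ and $r=e^3+4e'$. The stated bounds follow from H\"older's inequality, because $\sum\gamma_k\leqslant1$.
\end{proof}

\paragraph{Construction of the observations.} An \emph{observation plan} consists of times $0=t_0<t_1<\cdots$ of the grid $\{\Gamma_n\}$, with $\tau_j=t_j-t_{j-1}\leqslant1$, and of functions $\psi_j\in\mathcal C_w$ with $\|\psi_j\|_{k_*,m}\leqslant C_0$. Let $(\zeta_j)$ be independent copies of $\zeta$, independent of $X$. For $j\geqslant1$ we set
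\[
Z_j=(Z_j',Z_j'')=\big(X_{t_j},\psi_j(X_{t_j})\big)+\tau_{j+1}\zeta_j\in\R^d\times\R,
\]
and we define $\oZ_j$ from $\oX$ in the same way.

\begin{proposition}\label{prop:obs}
There are constants $C$ and $M_*\geqslant2q+1$, independent of the plan, with the following property. For $J\in\mathbb N^*\cup\{\infty\}$ and $S>0$, let $Z=(Z_j)_{j\leqslant J}$, $\oZ=(\oZ_j)_{j\leqslant J}$ and
\[
s_j=\tau_{j+1}^{-M_*}\sum_{t_{j-1}<\Gamma_k\leqslant t_j}\gamma_k^{2q+1},\qquad\pi(S)=\PP\Big(\sum_{j\leqslant J}s_j\,w(X_{t_{j-1}})^{M_*}>S\Big).
\]
\begin{enumerate}[label=\textbf{\Alph*.}]
\item If $J<\infty$, then for every Borel set $B$,
\[
\PP(\oZ\in B)\leqslant e^{CS}\Big(\big(\PP(Z\in B)+\pi(S)\big)^{1/2}+CS\sup_k\gamma_k^q\Big).
\]
\item The pairs $(X,Z)$ and $(\oX,\oZ)$ can be coupled so that $\PP(Z\neq\oZ)\leqslant C\sqrt S+\pi(S)$. On $\{Z=\oZ\}$ we have $|\oX_{t_j}-X_{t_j}|\leqslant2\tau_{j+1}$ for all $j\leqslant J$.
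\end{enumerate}
\end{proposition}

Notice that $\pi(S)$ involves only the diffusion. No a priori bound on the scheme is needed.

\begin{proof}
Let $J<\infty$ and $E_j=(\R^{d+1})^j\times\R^d$. Let $R_j$ be the transition kernels of $Y_j=(Z_1,\dots,Z_j,X_{t_j})$. Put $\hat w_0=w(x)$, $\hat w_i=w(z_i')$ and
\[
\mathcal G_j=\Big\{\sum_{i\leqslant j}s_i\hat w_{i-1}^{M_*}\leqslant2^{M_*}S\Big\}.
\]
These sets decrease, and $\mathcal G_j$ depends only on $z_1,\dots,z_{j-1}$. On $\mathcal G_j$, let $\oR_j$ be the transition kernel of $(\oZ_1,\dots,\oZ_j,\oX_{t_j})$. Outside $\mathcal G_j$, let $\oR_j=R_j$.

Given the state at time $j-1$, two conditionally independent copies of $Y_{j+1}$ are obtained by applying a fixed Markov kernel to $Z_j$ and to two copies of $X_{t_{j+1}}$. So Lemma \ref{lem:block} with $\delta=\tau_{j+1}$, and Jensen's inequality, give $\mathcal D(\epsilon,r)$. For $M_*$ large enough, we have
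\[
\epsilon_j^2\leqslant Cs_jw^{M_*}\mathbf 1_{\mathcal G_j},\qquad\epsilon_j^3+r_j\leqslant Cs_jw^{M_*}\mathbf 1_{\mathcal G_j}\sup_k\gamma_k^q,
\]
where $w$ is evaluated at the position at time $t_{j-1}$. Along either chain, this position is within distance $1$ of $z'_{j-1}$ (for $j\geqslant2$), so the ratio $w/\hat w_{j-1}$ lies in $[1/2,2]$. Consequently, Theorem \ref{th:abstract} applies with the bounds $CS$ and $CS\sup_k\gamma_k^q$, and $\PP(Z\notin\mathcal G_J)\leqslant\pi(S)$.

The law of $\oZ$ and the law of the observations of the chain with kernels $\oR_j$ have the same restriction to $\mathcal G_J$. They therefore give the same mass to $B\cup\mathcal G_J^c$. Applying Theorem \ref{th:abstract} to this event proves \textbf{A}, and bounds the total variation distance between $Z$ and $\oZ$ by $C\sqrt S+\pi(S)$. This bound extends to $J=\infty$, since cylinder sets generate the $\sigma$-field. To obtain \textbf{B}, take a maximal coupling of $Z$ and $\oZ$, and draw $X$ and $\oX$ from their conditional laws given their observations.
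\end{proof}

\subsection{Shadowing on the whole half-line}

\begin{theorem}\label{th:shadow}
Assume $\mathcal R(w)$ and $\mathcal E_q(w)$. For every $\eps\in(0,1]$ there are $\theta,C>0$ with the following property. For every starting point, every step sequence and every $a\geqslant1$, there is a coupling of $X$ and $\oX$ such that
\begin{multline*}
\PP\big(\exists t\geqslant0:\ |\oX_t-X_t|>8(a+t)^{-\theta}\big)\\
\leqslant C\Big(\sum_{n\geqslant1}\gamma_n^{2q+1}(a+\Gamma_n)^\eps\Big)^{1/2}+\frac Ca+\PP\big(\exists t\geqslant0:\ w(X_t)>(a+t)^\theta\big).
\end{multline*}
The last term vanishes when $w=1$.
\end{theorem}

\begin{remark}
Let $w=1$. No recurrence or contraction is assumed in the following two consequences.

\textbf{i.} Take steps equal to $\gamma$ up to time $T=\gamma^{-r}$, with $0<r<2q$, and negligibly small afterwards. Choose $a=T$ and $\eps$ small. Then $\sup_{t\leqslant T}|\oX_t-X_t|\leqslant8\gamma^{r\theta}$ with probability tending to $1$ as $\gamma\to0$.

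\textbf{ii.} Take $\gamma_n=\gamma_1n^{-\xi}$ with $1/(2q+1)<\xi\leqslant1$. Let $B$ be a Borel set of c\`adl\`ag paths which contains $y'$ whenever $y'_{s+t}-y_t\to0$ as $t\to\infty$, for some $y\in B$ and $s\geqslant0$. If $X\in B$ almost surely from every starting point, then $\oX\in B$ almost surely. Indeed, apply the theorem from time $\Gamma_n$ on, with $a=1+\Gamma_n$ and $\eps$ small, and let $n\to\infty$. Thus the scheme inherits transience, topological recurrence (positive or null), and any law of large numbers or of the iterated logarithm for the position.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:shadow}]
Let $\Xi$ denote the series and let $\theta=\eps/(7M_*)$. We may assume $\Xi\leqslant2^{-2q-1}$, so that $\gamma_n\leqslant\frac12(a+\Gamma_n)^{-6\theta}$. Write $a_j=a+t_j$, and let $t_j$ be the first grid time not smaller than $t_{j-1}+\frac12a_{j-1}^{-6\theta}$. Then $\frac12a_{j-1}^{-6\theta}\leqslant\tau_j\leqslant a_{j-1}^{-6\theta}$ and $a_j\leqslant2a_{j-1}$. Take $\psi_j=0$.

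On the event $\Omega_1=\{w(X_t)\leqslant(a+t)^\theta\text{ for all }t\}$ we have $\sum_js_jw(X_{t_{j-1}})^{M_*}\leqslant S:=C\Xi$. We use the coupling of Proposition \ref{prop:obs} \textbf{B}. In the notation of its proof, $\Omega_1\subset\{Z\in\mathcal G_\infty\}$. On $\mathcal G_\infty$, the law of $\oZ$ coincides with a law at distance at most $C\sqrt S$ from that of $Z$. As the coupling is maximal, $\PP(\Omega_1\cap\{Z\neq\oZ\})\leqslant C\sqrt\Xi$.

On $\Omega_1\cap\{Z=\oZ\}$, both $w(X_{t_j})$ and $w(\oX_{t_j})$ are at most $3a_j^\theta$. For either process, consider the event that $w\leqslant3a_{j-1}^\theta$ at time $t_{j-1}$ and that the process then moves by more than $a_{j-1}^{-\theta}$ before $t_j$. By (\ref{eq:mom}), its probability is at most $C_pa_{j-1}^{-p\theta}$. For $p=6+2/\theta$ this is at most $C\tau_ja_{j-1}^{-2}$, and the sum over $j$ is at most $C/a$. If none of these events occurs, then on $\Omega_1\cap\{Z=\oZ\}$ and for $t\in[t_{j-1},t_j)$,
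\[
|\oX_t-X_t|\leqslant2\tau_j+2a_{j-1}^{-\theta}\leqslant8(a+t)^{-\theta}.\qedhere
\]
\end{proof}

\subsection{Examples - Euler, Talay and stochastic gradient schemes}\label{sec:ex}

Let $w$ be a standard weight, and consider innovations with finite moments of all orders. The Euler scheme satisfies $\mathcal E_1(w)$ when their moments are Gaussian up to order $3$, which allows coin tossing. This remains true if $b(x)$ is replaced by an unbiased estimator, independent of the innovation, whose $L^p$ norms are $O(w(x))$. Stochastic gradient Langevin dynamics \cite{TTV} is of this form. Talay's scheme \cite{Tal} satisfies $\mathcal E_2(w)$ when the moments are Gaussian up to order $5$ and its coefficients are $O(w)$. For bounded $b$ and $\sigma$, the weak Taylor scheme of order $q$ satisfies $\mathcal E_q(1)$ for every $q$ (\cite{KP}, Chapter 14).

\section{Application - The $q$-order ergodic functional CLT}\label{sec:clt}

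\paragraph{Presentation of the main result.} We assume
\begin{equation}\label{hyp:Erg}
\mathrm{Erg}(w)\quad\equiv\qquad\forall x,\ \lim_{t\to\infty}d_{TV}(P_t(x,\cdot),\nu)=0,\qquad\forall p,\ \nu(w^p)<\infty.
\end{equation}
For $w=1$ the moment condition is empty, and (\ref{hyp:Erg}) is Bhattacharya's hypothesis for an arbitrary starting point. For an elliptic diffusion, by Doob's theorem, the convergence holds as soon as an invariant probability exists. Note that (\ref{hyp:Erg}) implies $P_th\to\nu(h)$ in $L^2(\nu)$ for every $h\in L^2(\nu)$.

We fix a quadrature rule of order $q$, that is, an integer $L\geqslant1$ and real numbers $c_0,\dots,c_L$ such that $\sum_ec_e\,p(e)=\int_0^Lp(s)\,ds$ for all polynomials $p$ of degree less than $q$. Newton--Cotes rules provide examples for every $q$. The Riemann, trapezoidal and Simpson rules are those of \cite{PR}. The steps are taken constant on each \emph{cell}: $\gamma_{Li+1}=\dots=\gamma_{Li+L}$. We set
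\[
I_t(f)=\int_0^tf(X_s)\,ds,\qquad\oI_t(f)=\sum_{i\geqslant0:\ \Gamma_{L(i+1)}\leqslant t}\gamma_{Li+1}\sum_{e=0}^Lc_ef(\oX_{\Gamma_{Li+e}}).
\]
The weighted empirical measure after $n$ steps is $\nu_n=\oI_{\Gamma_n}/\Gamma_n$. The following assumption serves only to identify the bias:
\[
\mathcal M_q\quad\equiv\qquad\text{for }1\leqslant|\alpha|\leqslant2q+2,\quad\gamma^{-q-1}\Delta_\alpha(\cdot,\gamma)\underset{\gamma\to0}{\longrightarrow}\mathfrak m_\alpha\text{ locally uniformly, with }\mathfrak m_\alpha\text{ continuous}.
\]
We then write $\mathfrak M=\sum_\alpha\mathfrak m_\alpha\partial^\alpha/\alpha!$. The Euler, Talay and Taylor schemes satisfy $\mathcal M_q$, since their moments are polynomials in $\sqrt\gamma$ with smooth coefficients. Convergence in law is understood in the Skorokhod space $D([0,1])$.

\begin{theorem}\label{th:clt}
Let $w$ be a standard weight and assume $\mathcal R(w)$, $\mathcal E_q(w)$ and $\mathrm{Erg}(w)$. Let $x\in\R^d$ and $f\in\mathcal C_w$.
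\begin{enumerate}[label=\textbf{\Alph*.}]
\item Suppose that $\sum_n\gamma_n^{2q+1}<\infty$, and let $\Omega_0=\{\liminf_nw(\oX_{\Gamma_n})<\infty\}$.
\begin{enumerate}[label=\textbf{\roman*.}]
\item If $w=1$, then $\PP(\Omega_0)=1$. In any case, $\PP(\Omega_0)\to1$ as $\sum_n\gamma_n^{2q+1}\to0$.
\item Almost surely on $\Omega_0$, $\ \nu_n(f)\to\nu(f)$.
\item If $f$ is in the range of $\hat A$ and $\PP(\Omega_0)>0$, then under $\PP(\cdot\mid\Omega_0)$, as $T\to\infty$,
\[
\big(T^{-1/2}\oI_{tT}(f)\big)_{t\in[0,1]}\Longrightarrow\big(\sqrt{\mathfrak v(f)}\,B_t\big)_{t\in[0,1]}.
\]
\end{enumerate}
\item Suppose that $\mathcal M_q$ holds, and that $f$ is bounded and in the range of $\hat A$. Then the limit
\[
\beta(f)=\lim_{s\to\infty}\int_0^s\nu(\mathfrak MP_rf)\,dr
\]
exists. For a constant step $\gamma\to0$ and a horizon $T\to\infty$ such that $\sqrt T\gamma^q\to\lambda\in[0,\infty)$,
\[
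\big(T^{-1/2}\oI_{tT}(f)\big)_{t\in[0,1]}\Longrightarrow\big(\sqrt{\mathfrak v(f)}\,B_t+\lambda\beta(f)\,t\big)_{t\in[0,1]}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
With $n$ steps of size $n^{-1/(2q+1)}$, point \textbf{B} gives
\[
n^{q/(2q+1)}\nu_n(f)\Longrightarrow\mathcal N(\beta(f),\mathfrak v(f)).
\]
With $\gamma_n$ of order $(n\log^2(n+1))^{-1/(2q+1)}$, point \textbf{A} gives a recursive algorithm with a centered limit and rate $n^{q/(2q+1)}(\log n)^{-1/(2q+1)}$. Two cases covered in \cite{PR} under mean reversion are not covered here: diffusions which do not satisfy $\mathcal R(w)$, and the borderline decreasing sequence $\gamma_n=n^{-1/(2q+1)}$.
\end{remark}

\begin{remark}
Consider $dX_t=-\kappa X_t(1+X_t^2)^{-1}dt+dW_t$ with $\kappa>1/2$. Its invariant density is proportional to $(1+x^2)^{-\kappa}$. Since $V'b$ is bounded whenever $\sqrt V$ is Lipschitz, no function $V$ satisfies the mean reverting assumption used in \cite{PR} for the Euler and Talay schemes. Theorem \ref{th:clt} applies with $w=1$. If $\kappa>5/2$, every centered $f\in\mathcal C_1$ is in the range of $\hat A$. Indeed, integrating $Au=f$ gives $u'=O(|x|)$ at infinity, so that $u\in L^2(\nu)$. In general $u'$ is unbounded.
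\end{remark}

The rest of this section is devoted to the proof of Theorem \ref{th:clt}.

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:erg}
Let $w$ be a standard weight and assume $\mathcal R(w)$ and $\mathrm{Erg}(w)$. For all $M,R\geqslant1$,
\[
\lim_{\kappa\to\infty}\sup\PP_x\Big(\sum_ja_jw(X_{t_j})^M>\kappa\sum_ja_j\Big)=0,
\]
where the supremum is over all $x$ with $w(x)\leqslant R$, all deterministic times $t_j\geqslant0$ and all summable sequences $a_j\geqslant0$. In particular, each such random series is almost surely finite.
\end{lemma}

\begin{proof}
The case $w=1$ is trivial. Otherwise $\{w\leqslant R\}$ is compact. The function $d_{TV}(P_t(x,\cdot),\nu)$ is continuous in $x$ by (\ref{hyp:Reg}), and decreases to $0$ in $t$. By Dini's theorem, given $\eta>0$, it is at most $\eta$ on $\{w\leqslant R\}$ at some time $t_*$. The terms with $t_j\leqslant t_*$ have total expectation at most $C(t_*,R)\sum a_j$. For the other terms, we may replace $X$ by the stationary process at a cost $\eta$ in probability, and their total expectation becomes at most $\nu(w^M)\sum a_j$. We conclude by Markov's inequality.
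\end{proof}

The next lemma reads the time integral from the observations. Let $f\in\mathcal C_w$ with $\|f\|_{k_*,m}\leqslant1$. Consider a plan whose times are ends of cells and whose functions are
\begin{equation}\label{eq:psi}
\psi_j=\int_0^{\tau_{j+1}}P_sf\,ds,\qquad j\geqslant0.
\end{equation}
By (\ref{eq:std}), $\|\psi_j\|_{k_*,m}\leqslant C_0$ for a constant $C_0$ which depends on $m$ but not on $f$. Let $\overline\Sigma_t=\sum_{j\geqslant1:\,t_{j+1}\leqslant t}\oZ_j''$, and define $\Sigma_t$ likewise from $Z$. We write $\E_j$ for the conditional expectation given the past of the scheme at time $t_{j-1}$, and $\zeta_j''$ for the last coordinate of $\zeta_j$.

\begin{lemma}\label{lem:skel}
Assume $\mathcal E_q(w)$ for some weight $w$. For every $J$,
\begin{equation}\label{eq:rem}
\sup_{t\leqslant t_J}|\oI_t(f)-\overline\Sigma_t|\leqslant|\psi_0(x)|+\max_{i\leqslant J}\Big|\sum_{j\leqslant i}N_j\Big|+\max_{i<J}\Big|\sum_{j\leqslant i}\tau_{j+1}\zeta_j''\Big|+\sum_{j\leqslant J}|\mathfrak b_j|+\max_{j\leqslant J}O_j,
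\end{equation}
where $N_j,\mathfrak b_j,O_j$ are determined by the scheme up to time $t_j$ and satisfy, with $w_j=w(\oX_{t_{j-1}})^M$,
\[
\E_jN_j=0,\qquad\E_jN_j^2\leqslant C\tau_j^3w_j,\qquad|\mathfrak b_j|\leqslant Cw_j\sum_{t_{j-1}<\Gamma_k\leqslant t_j}\gamma_k^{q+1},\qquad\E_jO_j^4\leqslant C\tau_j^4w_j.
\]
The constants do not depend on $f$. The same statement holds for $I_t(f)-\Sigma_t$, with $X$ in place of $\oX$ and $\mathfrak b_j=0$.
\end{lemma}

\begin{proof}
Let $H_j=\oI_{t_j}(f)-\oI_{t_{j-1}}(f)$ and set
\[
N_j=H_j-\E_jH_j,\qquad\mathfrak b_j=\E_jH_j-\psi_{j-1}(\oX_{t_{j-1}}),\qquad O_j=\sup_{t_{j-1}\leqslant t\leqslant t_j}|\oI_t(f)-\oI_{t_{j-1}}(f)|.
\]
Then (\ref{eq:rem}) follows by summation. The quadrature weights in $H_j$ have sum $\tau_j$ and absolute sum at most $C\tau_j$. So (\ref{eq:mom}) gives the bound on $O_j$. It also gives $\E_j(H_j-\tau_jf(\oX_{t_{j-1}}))^2\leqslant C\tau_j^3w_j$, hence the bound on $N_j$.

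For $\mathfrak b_j$, it is enough to treat $j=1$. For $\Gamma_n\leqslant t_1$, (\ref{eq:mom}) and (\ref{eq:std}) give
\[
|\E f(\oX_{\Gamma_n})-P_{\Gamma_n}f(x)|=\Big|\sum_{k\leqslant n}\E\big[(Q_{\gamma_k}-P_{\gamma_k})P_{\Gamma_n-\Gamma_k}f(\oX_{\Gamma_{k-1}})\big]\Big|\leqslant Cw(x)^M\sum_{k\leqslant n}\gamma_k^{q+1}.
\]
Moreover, the $q$-th derivative of $s\mapsto P_sf(x)$ is $P_sA^qf(x)$, which is bounded by $Cw(x)^M$ on $[0,1]$. So the quadrature error for this function on a cell with step $\gamma$ is at most $Cw(x)^M\gamma^{q+1}$. The proof for the diffusion is the same, without this last part.
\end{proof}

We will use two elementary inequalities, both proved by stopping. If $(N_j)$ are martingale differences and $(H_j)$ are nonnegative and adapted, then
\begin{equation}\label{eq:len}
\PP\Big(\max_{i\leqslant J}\Big|\sum_{j\leqslant i}N_j\Big|>y,\ \sum_{j\leqslant J}\E_jN_j^2\leqslant z\Big)\leqslant\frac z{y^2},\qquad\PP\Big(\sum_{j\leqslant J}H_j>y,\ \sum_{j\leqslant J}\E_jH_j\leqslant z\Big)\leqslant\frac zy.
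\end{equation}
Each of them concerns one process in its own filtration, so it remains valid under any coupling.

\subsection{Proof of Theorem \ref{th:clt}}

\subsubsection*{Proof of point A}

\textbf{Step 1. Proof of i.} The first claim is obvious. If $\sum\gamma_n^{2q+1}$ is small, there is a plan with $\tau_j\in[1/2,1]$, and then $\sum s_j\leqslant2^{M_*}\sum\gamma_n^{2q+1}$. Apply Proposition \ref{prop:obs} \textbf{B} with $S=(\sum s_j)^{1/2}$. By Lemma \ref{lem:erg}, $\PP(Z=\oZ)\to1$. On this event $w(\oX_{t_j})\leqslant3w(X_{t_j})$. Finally, $\liminf_jw(X_{t_j})<\infty$ almost surely, because $\PP(w(X_{t_j})\leqslant R\text{ for infinitely many }j)\geqslant\nu(w\leqslant R)$ for every $R$.

\medskip\noindent\textbf{Step 2. Choice of the plan.} We may assume $\|f\|_{k_*,m}\leqslant1$. Choose a function $\ell:\R_+\to(0,1/2]$ which decreases to $0$ so slowly that
\[
\ell(t+1)\geqslant\ell(t)/2,\qquad\sum_k\gamma_k^{2q+1}\ell(\Gamma_k)^{-M_*}<\infty.
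\]
Since $M_*\geqslant2q+1$, we have $\gamma_k/\ell(\Gamma_k)\to0$. So there is an end of cell $t_0$ after which $L\gamma_k\leqslant\ell(\Gamma_k)$. Let $t_j$ be the first end of cell not smaller than $t_{j-1}+\ell(t_{j-1})$. Then $\ell(t_{j-1})\leqslant\tau_j\leqslant2\ell(t_{j-1})$, so that $\tau_j\to0$ and $\sum s_j<\infty$. We take $\psi_j$ as in (\ref{eq:psi}).

Now start both processes at time $t_i$ from a point $y$ with $w(y)\leqslant R$, where $i\geqslant i_0$. Apply Proposition \ref{prop:obs} \textbf{B} with $S=(\sum_{j>i}s_j)^{1/2}$, and Lemma \ref{lem:erg}. The event $\Omega'$ that all later observations coincide has probability at least $1-\eta(i_0,R)$, where $\eta(i_0,R)$ does not depend on $(i,y)$ and tends to $0$ as $i_0\to\infty$.

\medskip\noindent\textbf{Step 3. Comparison of the integrals.} Fix $i$ and $y$, and take $t_i$ as the origin of time. We claim that
\begin{equation}\label{eq:claim}
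\frac{\oI_t(f)-I_t(f)}t\to0\ \text{ a.s. on }\Omega',\qquad\frac{\mathbf 1_{\Omega'}}{\sqrt T}\sup_{t\leqslant T}|\oI_t(f)-I_t(f)|\overset{\PP}{\longrightarrow}0.
\end{equation}
On $\Omega'$ we have $\overline\Sigma=\Sigma$, so it is enough to bound (\ref{eq:rem}) for both processes. On $\Omega'$ we also have $w(\oX_{t_j})\leqslant3w(X_{t_j})$, so Lemma \ref{lem:erg} controls the weights $w_j$ of both.

The series $\sum\tau_j(1+t_j)^{-2}$ converges. So does $\sum\gamma_k^{q+1}/(1+\Gamma_k)$, by the Cauchy--Schwarz inequality. By Lemma \ref{lem:erg}, almost surely on $\Omega'$,
\[
\sum_j\Big(\frac{\E_jN_j^2+\tau_{j+1}^2}{(1+t_j)^2}+\frac{|\mathfrak b_j|}{1+t_j}+\frac{\E_jO_j^4}{(1+t_j)^4}\Big)<\infty.
\]
A martingale converges on the event where its bracket is finite, and a nonnegative adapted series converges on the event where its compensator does. With Kronecker's lemma, this shows that (\ref{eq:rem}) is $o(t_J)$, which is the first claim.

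Next, let $J$ be the first index with $t_J\geqslant T$. Since $\tau_j\to0$, we have $\sum_{j\leqslant J}\tau_j^2=o(T)$. For every $k_0$,
\[
\sum_{k>k_0,\ \Gamma_k\leqslant t_J}\gamma_k^{q+1}\leqslant\sqrt{t_J}\,\Big(\sum_{k>k_0}\gamma_k^{2q+1}\Big)^{1/2},
\]
so $\sum_{\Gamma_k\leqslant t_J}\gamma_k^{q+1}=o(\sqrt T)$. By Lemma \ref{lem:erg}, the three quantities $T^{-1}\sum_{j\leqslant J}\E_jN_j^2$, $T^{-1/2}\sum_{j\leqslant J}|\mathfrak b_j|$ and $T^{-2}\sum_{j\leqslant J}\E_jO_j^4$ tend to $0$ in probability on $\Omega'$. The second claim follows from (\ref{eq:len}).

\medskip\noindent\textbf{Step 4. Conclusion.} From every starting point, $I_t(f)/t\to\nu(f)$ almost surely, by Birkhoff's theorem and (\ref{hyp:Erg}). Under the assumption of \textbf{iii}, (\ref{eq:bha}) also holds from every starting point.

Return to the original scheme, and let $\vartheta=\inf\{i\geqslant i_0:w(\oX_{t_i})\leqslant R\}$. On $\{\vartheta<\infty\}$, condition on the past at time $t_\vartheta$ and apply Steps 2 and 3. The path before $t_\vartheta$ affects neither limit. We obtain
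\[
\PP\big(\vartheta<\infty,\ \nu_n(f)\not\to\nu(f)\big)\leqslant\eta(i_0,R).
\]
In case \textbf{iii}, for every continuous $\Phi:D([0,1])\to[0,1]$, Fatou's lemma also gives
\[
\limsup_{T\to\infty}\Big|\E\big[\mathbf 1_{\vartheta<\infty}\Phi(T^{-1/2}\oI_{\cdot T}(f))\big]-\PP(\vartheta<\infty)\,\E\Phi(\sqrt{\mathfrak v(f)}B)\Big|\leqslant\eta(i_0,R).
\]
As $i_0\to\infty$, the event $\{\vartheta<\infty\}$ decreases to $\Omega_R=\{w(\oX_{t_i})\leqslant R\text{ for infinitely many }i\}$. So \textbf{ii} and \textbf{iii} hold on each $\Omega_R$, and therefore on their increasing union.

This union is almost surely equal to $\Omega_0$. Indeed, by (\ref{eq:mom}), whenever $w(\oX_{\Gamma_n})\leqslant R$ and $\Gamma_n\geqslant t_0$, the conditional probability that $w\leqslant CR$ at the next time $t_i$ is at least $1/2$. We conclude by L\'evy's zero-one law.\hfill$\square$

\subsubsection*{Proof of point B}

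If $w=1$, we replace it by a weight which tends to infinity so slowly that it still has all its moments under $\nu$. Enlarging $w$ preserves the other assumptions. So we may assume that $w(y)\to\infty$ as $|y|\to\infty$. Write $f=\hat Au$, and note that $\nu(f)=0$.

\medskip\noindent\textbf{Step 1. Approximation by regular coboundaries.} The function $u_s=-\int_0^sP_rf\,dr$ is bounded and belongs to $\mathcal C_w$. It satisfies
\begin{equation}\label{eq:gordin}
f=Au_s+P_sf.
\end{equation}
In $L^2(\nu)$ we have $u_s=u-P_su\to u-\nu(u)$ and $P_sf=\hat AP_su\to0$. Hence $\mathfrak v(Au_s)\to\mathfrak v(f)$ and $\mathfrak v(P_sf)\to0$.

For bounded $h$, (\ref{hyp:Reg}) and the Cauchy--Schwarz inequality give $|\nu(\mathfrak MP_1h)|\leqslant C\|h\|_{L^2(\nu)}$. Since $u_{s+1}-u_{s'+1}=P_1(u_s-u_{s'})$, the family $-\nu(\mathfrak Mu_s)$ is Cauchy as $s\to\infty$. This proves that $\beta(f)$ exists.

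By (\ref{hyp:Reg}) again, there is $m$ such that $|\partial^\alpha P_sf|\leqslant Cw^{m-1}(P_1|P_{s-1}f|^{3/2})^{2/3}$ for $|\alpha|\leqslant k_*$ and $s\geqslant1$. The functions $P_1|P_{s-1}f|^{3/2}$ are uniformly bounded and locally equicontinuous, and they tend to $0$ pointwise. As $w$ tends to infinity, $\|P_sf\|_{k_*,m}\to0$. We fix this value of $m$ and set
\[
\theta_s=\|P_sf\|_{k_*,m}+\sqrt{\mathfrak v(P_sf)}+1/s\underset{s\to\infty}{\longrightarrow}0.
\]

\medskip\noindent\textbf{Step 2. Contiguity.} Take $t_j=j\tau$, where $\tau\in[1/2,1]$ is a multiple of $L\gamma$, and $J=\lceil T/\tau\rceil$. For every $p$,
\begin{equation}\label{eq:wlln}
\frac1J\sum_{j=0}^Jw(X_{t_j})^p\overset{\PP}{\longrightarrow}\nu(w^p).
\end{equation}
For the stationary process, this holds because the covariances tend to $0$. It extends to the starting point $x$ by (\ref{hyp:Erg}).

Here $s_j\leqslant2^{M_*}\gamma^{2q}$ and $J\gamma^{2q}$ is bounded. So there is a fixed $S$ with $\pi(S)\to0$. By Proposition \ref{prop:obs} \textbf{A}, for any Borel sets $B_\gamma$,
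\begin{equation}\label{eq:contig}
\limsup_{\gamma\to0}\PP(\oZ\in B_\gamma)\leqslant C\limsup_{\gamma\to0}\PP(Z\in B_\gamma)^{1/2}.
\end{equation}
The constant is the same for all admissible functions $\psi_j$. Apply (\ref{eq:contig}) to the event that $J^{-1}\sum_jw(z_j')^p$ exceeds a large constant. By (\ref{eq:wlln}), for every $p$ there is $C_p$ such that
\begin{equation}\label{eq:tight}
\PP\Big(\sum_{j=0}^Jw(\oX_{t_j})^p\leqslant C_pT\Big)\to1.
\end{equation}

\medskip\noindent\textbf{Step 3. Law of large numbers.} For $t\in(0,1]$, let
\[
\mu_{\gamma,t}=\frac{L\gamma}T\sum_{i\geqslant0:\ (i+1)L\gamma\leqslant tT}\delta_{\oX_{iL\gamma}}.
\]
Its total mass tends to $t$. By (\ref{eq:mom}), (\ref{eq:len}) and (\ref{eq:tight}), $\mu_{\gamma,1}(w^p)$ is bounded in probability for every $p$. So these random measures are tight.

Let $v\in\mathcal C_c^\infty$. By (\ref{eq:mom}) and (\ref{eq:std}), the increment of $v(\oX)$ over a cell has conditional mean $L\gamma Av+O(\gamma^2w^M)$ and conditional variance $O(\gamma w^M)$. Summing over the cells and dividing by $T$, we get $\mu_{\gamma,t}(Av)\to0$ in probability. By Echeverr\'ia's theorem (\cite{EK}, Theorem 4.9.17), a probability measure $\mu$ with $\mu(Av)=0$ for all such $v$ is invariant, and hence equal to $\nu$. Since a countable family of functions $v$ suffices, every limit in law of $\mu_{\gamma,t}$ is $t\nu$. It follows that
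\begin{equation}\label{eq:lln}
\sup_{t\leqslant1}|\mu_{\gamma,t}(h_\gamma)-t\nu(h)|\overset{\PP}{\longrightarrow}0
\end{equation}
whenever $|h_\gamma|\leqslant Cw^M$ and $h_\gamma$ converges locally uniformly to a continuous function $h$. Uniformity in $t$ comes from monotonicity, applied to the positive and negative parts.

\medskip\noindent\textbf{Step 4. The CLT for regular coboundaries.} Let $v\in\mathcal C_w$ and
\[
H_i=\gamma\sum_{e=0}^Lc_eAv(\oX_{(iL+e)\gamma})-v(\oX_{(i+1)L\gamma})+v(\oX_{iL\gamma}).
\]
The process $\oI_{tT}(Av)$ differs from the partial sums of the $H_i$ by at most $2\sup_{s\leqslant T}|v(\oX_s)|$. This term is $O_\PP(T^{1/4})$, by (\ref{eq:tight}) and by (\ref{eq:len}) applied to the suprema of $v^4(\oX)$ over the intervals $[t_{j-1},t_j]$.

The conditional mean of $H_i$ is the value at $\oX_{iL\gamma}$ of
\[
\gamma\sum_ec_e(Q_\gamma^e-P_{e\gamma})Av+\Big(\gamma\sum_ec_eP_{e\gamma}Av-\int_0^{L\gamma}P_sAv\,ds\Big)-\sum_{e=0}^{L-1}Q_\gamma^e(Q_\gamma-P_\gamma)P_{(L-1-e)\gamma}v.
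\]
The first term is $O(\gamma^{q+2}w^M)$. The second is $Lc_*\gamma^{q+1}A^{q+1}v+O(\gamma^{q+2}w^M)$, where $c_*$ depends only on the quadrature rule. By $\mathcal M_q$ and Taylor's formula, the last sum divided by $L\gamma^{q+1}$ converges locally uniformly to $\mathfrak Mv$, and it is $O(w^M)$. Thus the conditional mean equals $L\gamma^{q+1}h_\gamma(\oX_{iL\gamma})$, where $h_\gamma\to c_*A^{q+1}v-\mathfrak Mv$ in the sense required in (\ref{eq:lln}). We have $\nu(A^{q+1}v)=0$ by invariance. So the cumulated conditional means, divided by $\sqrt T$, satisfy
\[
\sqrt T\gamma^q\mu_{\gamma,t}(h_\gamma)\longrightarrow-\lambda t\,\nu(\mathfrak Mv)\quad\text{in probability, uniformly in }t.
\]
The conditional variance of $H_i$ is $L\gamma(A(v^2)-2vAv)+O(\gamma^{3/2}w^M)$, and its conditional fourth moment is $O(\gamma^2w^M)$. By (\ref{eq:lln}), the bracket of the normalized martingale part converges to $-2t\nu(vAv)$, and the conditional Lyapunov condition holds. The functional CLT for martingale arrays (\cite{JS}, Theorem VIII.3.33) gives
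\begin{equation}\label{eq:cob}
\big(T^{-1/2}\oI_{tT}(Av)\big)_{t\in[0,1]}\Longrightarrow\big(\sqrt{\mathfrak v(Av)}\,B_t-\lambda\nu(\mathfrak Mv)\,t\big)_{t\in[0,1]}.
\end{equation}

\medskip\noindent\textbf{Step 5. Conclusion.} Let $g=P_sf/\theta_s$, so that $\|g\|_{k_*,m}\leqslant1$ and $\mathfrak v(g)\leqslant1$. We use the functions (\ref{eq:psi}) built from $g$. In this step, no constant depends on $s$.

By (\ref{eq:tight}), with probability tending to $1$, $\sum_{j\leqslant J}w_j\leqslant CT$ and therefore $\sum_{j\leqslant J}|\mathfrak b_j|\leqslant C\gamma^qT\leqslant C\sqrt T$. So (\ref{eq:rem}) and (\ref{eq:len}) give, for all $\kappa$ larger than some constant,
\[
\limsup_{\gamma\to0}\PP\Big(\sup_{t\leqslant T}|\oI_t(g)-\overline\Sigma_t|>\kappa\sqrt T\Big)\leqslant C\kappa^{-2}.
\]
The same bound holds for $I_t(g)-\Sigma_t$, by (\ref{eq:wlln}). It also holds for $I_t(g)$ itself, by (\ref{eq:bha}). Hence $\limsup\PP(\sup_{t\leqslant T}|\Sigma_t|>2\kappa\sqrt T)\leqslant C\kappa^{-2}$. This event depends only on the observations, so (\ref{eq:contig}) transfers it to the scheme. We obtain
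\[
\limsup_{\gamma\to0}\PP\Big(\sup_{t\leqslant T}|\oI_t(P_sf)|>3\kappa\theta_s\sqrt T\Big)\leqslant C/\kappa.
\]
Take $\kappa=\theta_s^{-1/2}$. This shows that $T^{-1/2}\oI_{\cdot T}(P_sf)$ is negligible when $\gamma\to0$ and then $s\to\infty$. By Step 1, the limit in (\ref{eq:cob}) for $v=u_s$ converges to $\sqrt{\mathfrak v(f)}B_t+\lambda\beta(f)t$ as $s\to\infty$. In view of (\ref{eq:gordin}), the proof is complete.\hfill$\square$

\section{Sharpness of the step exponent - A transient Euler scheme}\label{sec:sharp}

For steps of order $n^{-\xi}$, Theorem \ref{th:clt} \textbf{A} requires $\xi>1/(2q+1)$. Under mean reversion, a smaller exponent only slows down the convergence \cite{PR}. Without mean reversion, it can destroy the convergence.

\begin{theorem}\label{th:sharp}
Let $\kappa>1/2$ and consider the diffusion on $\R$ with
\[
\sigma^2(x)=2-\sin x,\qquad b(x)=-\sigma^2(x)\Big(\frac{\sin x}2+\frac{\kappa x}{1+x^2}\Big).
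\]
It satisfies $\mathcal R(1)$ and $\mathrm{Erg}(1)$. For $q=1$, let $Q_\gamma$ be the Gaussian Euler scheme. For $q\geqslant2$, let $Q_\gamma(x,\cdot)$ be the law of $X_\gamma+\gamma^{q+1}$. These schemes satisfy $\mathcal E_q(1)$. If $\gamma_n=\gamma_1\lceil n/L\rceil^{-\xi}$ with $0<\xi<1/(2q+1)$, then for every $\gamma_1\in(0,1]$ and every starting point,
\[
\PP\big(\oX_{\Gamma_n}\to+\infty\big)>0.
\]
\end{theorem}

\begin{proof}
The diffusion is uniformly elliptic, with bounded smooth coefficients. Its speed measure has the integrable density $\sigma^{-2}e^{\cos x}(1+x^2)^{-\kappa}$, so $\mathcal R(1)$ and $\mathrm{Erg}(1)$ hold. Condition $\mathcal E_q(1)$ is immediate.

\textbf{Step 1. The scheme creates a drift.} Let $b_0=-\frac12\sigma^2\sin x$ and $\mathcal L=b_0\partial+\frac12\sigma^2\partial^2$. The function $h(x)=\int_0^xe^{-\cos y}dy$ satisfies $\mathcal Lh=0$. On the circle, $\mathcal L$ has an invariant probability $\mu$ with density proportional to $1/(\sigma^2h')$. Since $b-b_0=O(1/(1+|x|))$, Taylor's and It\^o's formulas give
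\[
Q_\gamma h=h+\gamma^{q+1}\mathfrak m+O\Big(\gamma^{q+2}+\frac\gamma{1+|x|}\Big).
\]
Here $\mathfrak m=h'$ if $q\geqslant2$, while for the Euler scheme
\[
\mathfrak m=\tfrac12b_0^2h''+\tfrac12b_0\sigma^2h'''+\tfrac18\sigma^4h''''=\tfrac18\sigma^4h'\sin x\,(\cos x-1).
\]
In both cases $\overline{\mathfrak m}=\mu(\mathfrak m)>0$. For the Euler scheme, this follows from $\int_0^{2\pi}(2-\sin x)\sin x\,(\cos x-1)\,dx=\pi$.

Let $\chi$ be a smooth periodic solution of $\mathcal L\chi=\overline{\mathfrak m}-\mathfrak m$. Then
\[
Q_\gamma\chi=\chi+\gamma(\overline{\mathfrak m}-\mathfrak m)+O\Big(\gamma^2+\frac\gamma{1+|x|}\Big).
\]
Set $Y_n=(h+\gamma_{n+1}^q\chi)(\oX_{\Gamma_n})$ and let $(\mathcal F_n)$ be the filtration of the scheme. As $\gamma_n^q-\gamma_{n+1}^q=o(\gamma_n^{q+1})$, we have for large $n$
\begin{equation}\label{eq:drift}
\E[Y_n-Y_{n-1}\mid\mathcal F_{n-1}]\geqslant\tfrac34\overline{\mathfrak m}\gamma_n^{q+1}-\frac{C\gamma_n}{1+|\oX_{\Gamma_{n-1}}|},\qquad\mathrm{Var}(Y_n\mid\mathcal F_{n-1})\leqslant C\gamma_n.
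\end{equation}

\textbf{Step 2. The drift dominates.} Let $d_n=\frac14\overline{\mathfrak m}\sum_{k\leqslant n}\gamma_k^{q+1}$, which is of order $n^{1-(q+1)\xi}$. Since $(2q+1)\xi<1$,
\[
1/d_{n-1}=o(\gamma_n^q),\qquad\sum_n\gamma_n/d_n^2<\infty.
\]
Also $|Y_n|\leqslant C(1+|\oX_{\Gamma_n}|)$. So, for $n_0$ large and $n>n_0$, the conditional mean in (\ref{eq:drift}) is at least $2(d_n-d_{n-1})$ on $\{Y_{n-1}\geqslant d_{n-1}\}$.

Let $\mathcal N_n$ be the martingale part of $Y_n-Y_{n_0}$. Enlarge $n_0$ if necessary. By the H\'ajek--R\'enyi inequality, conditionally on $\mathcal F_{n_0}$, we have $|\mathcal N_n|\leqslant d_n$ for all $n>n_0$ with probability at least $1-C\sum_{n>n_0}\gamma_n/d_n^2\geqslant1/2$. The event $\{Y_{n_0}\geqslant2d_{n_0}\}$ has positive probability, because $\oX_{\Gamma_{n_0}}$ has full support. When both events occur, an induction gives $Y_n\geqslant2d_n+\mathcal N_n\geqslant d_n$ for all $n\geqslant n_0$. Hence $\oX_{\Gamma_n}\to+\infty$.
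\end{proof}

\end{document}
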